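\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemme}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\def\P{\mathbb P}\def\E{\mathbb E}\def\T{\mathbb T}\def\R{\mathbb R}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\N{\mathbb N}
\def\fin{\hfill$\square$}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1.}}
\newcommand{\rem}{\medskip\noindent{\it Remark.} }
\title{\textsc{Self-similar measures in Pisot form and their Rajchman weights}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\'emont reduced the study of the Rajchman property for self-similar measures on the line to systems in Pisot form, and asked which weights then give a Rajchman measure. We answer with a finite algebraic criterion, valid for unequal positive ratios and under contraction on average. For two maps, the only such measure is the uniform law on a segment.
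\end{abstract}

\section{Introduction}

{\it Rajchman measures.} Put $e(x)=e^{2i\pi x}$. A probability measure $\nu$ on $\R$ is Rajchman if $\hat\nu(\xi)=\int e(\xi x)\,d\nu(x)$ tends to $0$ at infinity. By theorems of Erd\H os \cite{erdos} and Salem \cite{salem}, the Bernoulli convolution of ratio $\lambda$ fails to be Rajchman exactly when $1/\lambda$ is a Pisot number other than $2$. We look for an equally complete statement when the ratios are unequal.

\medskip
{\it Self-similar measures.} Throughout, $\varphi_j(x)=r_jx+b_j$, $0\le j\le N$, are affine maps with $r_j>0$ and without a common fixed point. Let ${\cal C}$ be the convex set of probability vectors $p$ with positive entries and $\sum_jp_j\log r_j<0$. Some of the maps may thus be expanding. When all $r_j<1$, we speak of strict contractions. For $p\in{\cal C}$, exactly one probability measure satisfies
$$\nu=\sum_jp_j\,\nu\circ\varphi_j^{-1}.$$
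It is either singular or absolutely continuous.

\medskip
{\it Background and content of the article.} For strict contractions, Li and Sahlsten \cite{lisa} proved that $\nu$ is Rajchman if some $\log r_i/\log r_j$ is irrational. In the setting above, Br\'emont \cite{bre} showed that $\nu$ is Rajchman unless the system is conjugate to one in Pisot form, and that in Pisot form the Rajchman property amounts to absolute continuity. What is left is to find, for a system in Pisot form, the exceptional set
$${\cal E}=\{p\in{\cal C}~|~\nu\mbox{ is Rajchman}\}.$$
For strict contractions, Br\'emont enclosed ${\cal E}$ in finitely many real-analytic graphs, by an indirect argument. He asked for its exact determination, and gave numerical evidence that it is empty for one pair of maps attached to the Plastic number. Varj\'u and Yu \cite{vy} gave another proof of the reduction for strict contractions and Rapaport \cite{rap} extended it to $\R^d$. Neither work identifies the weights.

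The homogeneous case, where all $r_j$ equal $1/\theta$, is understood. For integer $\theta$ there are the criteria of Protasov \cite{pro} and of Lau, Ngai and Rao \cite{lnr}; see also Feng, Lo and Shen \cite{fls} for systems of finite type. For irrational Pisot $\theta$ the set ${\cal E}$ is empty, by \cite{lnr} for rational translations and by Feng and Yi \cite{fy} in general. The latter paper treats homogeneous self-affine measures in all dimensions. It recalls Br\'emont's question and points out that its own answer has no straightforward non-homogeneous analogue.

We solve the problem in the whole setting of \cite{bre}. We first show that $\nu$ is Rajchman if and only if one of finitely many explicit linear systems has a solution. We deduce that ${\cal E}$ is a computable semi-algebraic set of positive codimension, algebraic for strict contractions, and that the Rajchman property is decidable for algebraic data. This includes systems with expanding maps, where the overlaps are no longer of finite type and which the genericity theorem of \cite{bre} does not cover. We then determine ${\cal E}$ in closed form for every pair of maps, which proves in particular the statement suggested by Br\'emont's computations. A last example shows that, with more maps, ${\cal E}$ can be curved.

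\section{Statement of the results}

\begin{defi}
A Pisot number is a real algebraic integer $\theta>1$ whose other conjugates $\theta_1,\dots,\theta_s$ have modulus $<1$; here $s=0$ if $\theta\in\Z$. The system is in Pisot form if
$$\varphi_j(x)=\theta^{-n_j}x+\mu_j,\qquad n_j\in\Z,\quad\gcd(n_0,\dots,n_N)=1,\quad\mu_j\in\Z[\theta].$$
For $\gamma\in\Q(\theta)$, let $\gamma'=(\gamma^{(1)},\dots,\gamma^{(s)})$ be its images under $\theta\mapsto\theta_i$. For $\alpha\in\N^s$, put $\gamma^{[\alpha]}=\prod_i(\gamma^{(i)})^{\alpha_i}$. We call $|\theta^{[\alpha]}|$ the weight of $\alpha$.
\end{defi}

In \cite{bre} the $\mu_j$ range over a larger subgroup of $\Q(\theta)$. Up to a dilation, this gives the same systems. In Pisot form, let $(\varepsilon_l)_{l\in\Z}$ be i.i.d.\ with law $p$, and define $(S_l)_{l\in\Z}$ by $S_0=0$, $S_{l+1}-S_l=n_{\varepsilon_l}$. Then $X=\sum_{l\ge0}\mu_{\varepsilon_l}\theta^{-S_l}$ has law $\nu$. Set
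$$a=\max_jn_j\ge1,\qquad c=\max(0,-\min_jn_j),\qquad m=a+c.$$
We use the following results from \cite[Section 2]{bre}.

\begin{thm}[Br\'emont]\label{bre}
Let $p\in{\cal C}$.

\noindent i) If $\nu$ is not Rajchman, the system is affinely conjugate to one in Pisot form.

\noindent ii) In Pisot form, $\theta^n(X,\theta X,\dots,\theta^sX)\bmod\Z^{s+1}$ converges in law to the probability measure
$${\cal M}=\frac1{\E(n_{\varepsilon_0})}\sum_{0\le r<a}\P\big(Z^{(r)}\in\cdot\,,\ S_{-u}<-r\mbox{ for all }u\ge1\big),$$
where $Z^{(r)}=(\sum_{l\in\Z}\mu_{\varepsilon_l}\theta^{i-r-S_l})_{0\le i\le s}\in\T^{s+1}$. Moreover $\nu$ is Rajchman if and only if ${\cal M}$ is Haar measure, if and only if $\nu$ is absolutely continuous.
\end{thm}

We now attach a matrix to a system in Pisot form and to $p\in{\cal C}$. Let $R$ be the ring of exponential polynomials $y(\xi)=\sum_\gamma y_\gamma e(\gamma\xi)$, with complex coefficients and finitely many frequencies $\gamma\in\Z[\theta]$. We write $y^{[\alpha]}=\sum_\gamma y_\gamma\gamma^{[\alpha]}$, also when $y$ is vector-valued. The invariance of $\nu$ reads
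\begin{equation}\label{rec}
\sum_{i=0}^mP_i(\xi)\hat\nu(\theta^i\xi)=0,\qquad P_i(\xi)=\sum_{j:\,n_j=a-i}p_je(\theta^a\mu_j\xi)-1_{i=a}.
\end{equation}
Note that $P_0(0)P_m(0)\ne0$. Let $A(\xi)$ be the $m\times m$ companion matrix with ones just above the diagonal and last row $-(P_0,\dots,P_{m-1})/P_m$.

The eigenvalues of $A(0)$ are the roots of $z^a(\sum_jp_jz^{-n_j}-1)$. As $\sum_jp_jn_j>0$, the root $1$ is simple, and $\sum_jp_j\rho^{-n_j}<1$ for $\rho>1$ close to $1$. By Rouch\'e's theorem, $a$ roots lie in the closed unit disk and $c$ lie outside. The only root of modulus one is $1$, because the $n_j$ are coprime. Let $\zeta$ be $P_m(0)$ times the product of the $c$ outer roots, and consider the exterior power
$$B=\zeta^{-1}P_m\,\Lambda^{c+1}A,\qquad\mbox{of size }M=\binom m{c+1}.$$
Each entry of $B$ is $0$ or some $\pm P_i/\zeta$, hence lies in $R$. The matrix $B(0)$ has $1$ as an algebraically simple eigenvalue, and its other eigenvalues have modulus $<1$. We call {\it normalized} any square matrix over $R$ with this property. Choose a column $v$ and a row $\ell$ fixed by $B(0)$, with $\ell v=1$. We shall see that
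$$F(\xi)=\lim_{n\to\infty}B(\xi/\theta)B(\xi/\theta^2)\cdots B(\xi/\theta^n)v$$
is an entire function.

\begin{defi}\label{wit}
A relation is a row $y\in R^M$ such that $y(\xi)F(\xi)=0$ for all $\xi$.

\noindent i) If $s\ge1$, a relation is a witness, of order $|\alpha|=\sum_i\alpha_i$, when $y^{[\alpha]}v\ne0$ while $y^{[\beta]}=0$ for all $\beta$ of weight strictly larger than that of $\alpha$.

\noindent ii) If $s=0$, a relation is a witness, of order $n\ge1$, when $y(k/\theta^n)=\ell B(k/\theta)\cdots B(k/\theta^n)$ for all integers $k$ not divisible by $\theta$.
\end{defi}

\begin{thm}\label{crit}
Given a system in Pisot form, one can compute a finite set $\Gamma\subset\Z[\theta]$ and an integer $L$ such that, for every $p\in{\cal C}$, the following are equivalent:

\noindent i) $\nu$ is Rajchman;

\noindent ii) there is a witness;

\noindent iii) there is a witness of order $\le L$ with frequencies in $\Gamma$.

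\noindent Furthermore, a row $y$ with frequencies in $\Gamma$ is a relation as soon as the derivatives of $yF$ of order $\le L$ vanish at $0$.
\end{thm}

\rem For strict contractions, $B=A$. With $v=(1,\dots,1)^t$ we have $F(\xi)=(\hat\nu(\theta^k\xi))_{0\le k<m}$, so a relation is a linear dependence between the laws of the variables $\theta^kX+\gamma$. If $\theta$ is irrational, $\nu$ is therefore Rajchman if and only if, for some $|\alpha|\le L$, the following system in the unknowns $(y_{k,\gamma})_{0\le k<m,\,\gamma\in\Gamma}$ is solvable:
$$\sum_{k,\gamma}y_{k,\gamma}\,\E[(\theta^kX+\gamma)^n]=0\quad(0\le n\le L),\qquad\sum_{k,\gamma}y_{k,\gamma}\gamma^{[\alpha]}=1,$$
$$\sum_\gamma y_{k,\gamma}\gamma^{[\beta]}=0\quad(0\le k<m,\ |\theta^{[\beta]}|>|\theta^{[\alpha]}|).$$
The vector $p$ enters only through the moments of $X$, which are rational functions of $p$. For equal ratios, $M=1$ and the only relation is $0$. We recover that ${\cal E}=\emptyset$ for irrational $\theta$ \cite{fy} and, for integer $\theta$, a condition on the zeros of $B$ as in \cite{pro}.

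\medskip
The criterion gives the structure of the exceptional set.

\begin{thm}\label{struct}
i) In Pisot form, if $p\in{\cal E}$, then $\nu$ has a bounded density and $p_j\le r_j$ for all $j$.

\noindent ii) In Pisot form, ${\cal E}$ is a semi-algebraic set of dimension $\le N-1$, closed in ${\cal C}$. One can compute a description of it by polynomials with real algebraic coefficients. For strict contractions, it is the intersection of ${\cal C}$ with an algebraic set.

\noindent iii) There is an algorithm which, given any system and any $p\in{\cal C}$, with all $r_j,b_j,p_j$ real algebraic, decides whether $\nu$ is Rajchman.
\end{thm}

For strict contractions, item $i)$ is in \cite{bre}. With two maps, we obtain a full analogue of the theorem of Erd\H os and Salem.

\begin{thm}\label{two}
Let $N=1$, let $r_0,r_1>0$ be arbitrary and let $p\in{\cal C}$. Then $\nu$ is not Rajchman if and only if $r_0$ and $r_1$ are integer powers of one Pisot number and $(p_0,p_1)\ne(r_0,r_1)$.
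\end{thm}

\rem When $p=(r_0,r_1)$, the measure $\nu$ is uniform on the segment joining the two fixed points. In all other Pisot cases it is singular. The smallest Pisot number is the Plastic number $\varrho$, the real root of $z^3-z-1$, and
\begin{equation}\label{plas}
\varrho^{-1}+\varrho^{-5}=\varrho^{-2}+\varrho^{-3}=1.
\end{equation}
It follows that exactly six Pisot pairs $\{r_0,r_1\}$ have ${\cal E}\ne\emptyset$. They are $\{\varrho^{-2},\varrho^{-3}\}$ and the pairs $\{\theta^{-1},\theta^{-n}\}$ with $\theta^n=\theta^{n-1}+1$, $1\le n\le5$. In particular, the system $(\varrho^{-1}x,\varrho^{-2}x+1)$ gives a singular, non-Rajchman measure for every $p$. This is the ``Numerical Evidence'' of \cite{bre}.

\rem As in \cite{bre}, the ratios are positive, and we do not treat negative ones. Theorem \ref{two} would fail for them: if $\theta$ is the golden mean, the system $(x/\theta,1-x/\theta)$ with weights $(\theta^{-1},\theta^{-2})$ has an absolutely continuous invariant measure \cite{fy}.

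\section{Proof of Theorem \ref{crit}}

Only {\it Step 2} involves $\nu$. In the other steps, $B$ is any normalized $M\times M$ matrix with frequencies in a given finite set $\Sigma$. A quantity is called {\it controlled} if it admits a bound computable from $\theta$, $M$ and $\Sigma$. Frequencies are controlled if they lie in a finite set computable from the same data. For the matrix of Section 2 we take $\Sigma=\{0,\theta^a\mu_0,\dots,\theta^a\mu_N\}$, which does not depend on $p$.

\step1 We begin with infinite products. Put $\Pi=v\ell$, so that $B(0)^n\to\Pi$, and choose an operator norm with $\|B(0)\|=1$. Suppose $\sum_k\|C_k-B(0)\|<\infty$. The product of the $C_k$, $n\le k\le n'$, in either order, differs from $B(0)^{n'-n+1}$ by at most $\exp(\sum_{k\ge n}\|C_k-B(0)\|)-1$. Hence $C_1\cdots C_n$ and $C_n\cdots C_1$ converge. Their limits are unchanged under multiplication by $\Pi$, on the right and on the left respectively. In all our applications the convergence is locally uniform in the parameters.

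So $F$ is entire, $F(0)=v$ and $F(\theta\xi)=B(\xi)F(\xi)$. By iteration, $F$ is the only continuous function on $\R$ satisfying these two equations.

For $y\in R$ and $\eta\in\C^s$, set $\tilde y(\eta)=\sum_\gamma y_\gamma e(\gamma'\cdot\eta)$, where $x\cdot\eta=\sum_ix_i\eta_i$. The map $y\mapsto\tilde y$ is a ring morphism, injective if $s\ge1$, and
\begin{equation}\label{taylor}
\tilde y(\eta)=\sum_{\beta\in\N^s}\frac{(2i\pi)^{|\beta|}}{\beta!}\,y^{[\beta]}\eta^\beta.
\end{equation}
With $\Theta=\mathrm{diag}(\theta_1,\dots,\theta_s)$, define the entire row
$$G(\eta)=\lim_n\ell\tilde B(\Theta^{n-1}\eta)\cdots\tilde B(\eta).$$
It satisfies $G(0)=\ell$ and $G(\eta)=G(\Theta\eta)\tilde B(\eta)$. When $s=0$, it is just $\ell$.

Let ${\cal D}(\theta)=\{\xi\in\Q(\theta)~|~\mathrm{Tr}(\xi\Z[\theta])\subset\Z\}$. This group contains $\Z[\theta]$ and is stable under multiplication by $\theta$. For $\xi\in{\cal D}(\theta)$ and $y\in R$ we have $y(\xi)=\tilde y(-\xi')$. Consequently, with
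$$\Delta(\xi)=G(-\xi')F(\xi),\qquad\xi\in{\cal D}(\theta),$$
we obtain, as $n\to\infty$,
\begin{equation}\label{lim}
F(\theta^n\xi)\to\Delta(\xi)v,\qquad B(\theta^{n-1}\xi)\cdots B(\theta^{-n}\xi)\to\Delta(\xi)\Pi.
\end{equation}

\step2 We show that $\nu$ is Rajchman if and only if
\begin{equation}\label{van}
\Delta(\xi)=0\quad\mbox{for all }\xi\in{\cal D}(\theta)\setminus\{0\}.
\end{equation}
The matrix $B_*=\zeta^{-1}P_m\Lambda^cA$ is normalized too. Denote the objects attached to it by $v_*,\Pi_*,F_*,\Delta_*$. As $\Delta$ does not depend on the scaling of $v$, we may take $v={\bf1}\wedge v_*$, where ${\bf1}=(1,\dots,1)^t$.

Let $U(\xi)=(\hat\nu(\theta^k\xi))_{0\le k<m}$. By \eqref{rec}, $U(\theta\xi)=A(\xi)U(\xi)$ outside the discrete zero set of $P_m$. Hence $(U\wedge F_*)(\theta\xi)=B(\xi)(U\wedge F_*)(\xi)$, for all real $\xi$ by continuity. Uniqueness gives $F=U\wedge F_*$ on $\R$. If $\nu$ is Rajchman, \eqref{van} now follows from \eqref{lim}.

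Conversely, let $\xi=\sum_{i=0}^sk_i\theta^i\in\Z[\theta]$. By Theorem \ref{bre}, $U(\theta^n\xi)\to\hat{\cal M}(k_0,\dots,k_s){\bf1}$. Therefore $\Delta(\xi)=\hat{\cal M}(k_0,\dots,k_s)\Delta_*(\xi)$. By the next lemma, \eqref{van} forces ${\cal M}$ to be Haar measure, and then $\nu$ is Rajchman.

\begin{lemme}
We have $|\Delta_*(\xi)|\ge1$ for all $\xi\in{\cal D}(\theta)$.
\end{lemme}

\noindent{\it Proof of the lemma.} Put $P_i=0$ for $i\notin[0,m]$. For real $\xi$, write
$$\big(P_{a+l-k}(\theta^k\xi)\big)_{0\le k,l<n}=W_n(\xi)-I.$$
Entrywise, $|W_n(\xi)|\le W_n(0)$. The latter is the transition matrix of a random walk with non-zero drift, killed outside a finite interval, so its spectral radius is $<1$. Thus
\begin{equation}\label{det}
|\det(I-W_n(\xi))|=\exp\Big(-\mathrm{Re}\sum_{k\ge1}\frac{\mathrm{tr}\,W_n(\xi)^k}k\Big)\ge\det(I-W_n(0)).
\end{equation}

Let $J=\{a,\dots,m-1\}$. We claim that the $(J,J)$ entry of $B_*(\theta^{n-1}\xi)\cdots B_*(\xi)$ equals $\pm\zeta^{-n}\det(I-W_n(\xi))$. By continuity we may assume that all $P_m(\theta^k\xi)\ne0$, $0\le k<n$. Set $u_0=\dots=u_{a-1}=0$. In the variables $u_a,\dots,u_{n+m-1}$, consider the $n$ linear forms $E_k=\sum_iP_i(\theta^k\xi)u_{k+i}$, $0\le k<n$, and the $c$ forms $u_{n+j}$, $j\in J$. Expanding along the last $c$ forms shows that their determinant is $\pm\det(I-W_n(\xi))$. On the other hand, $((u_j)_{j\in J},E_0,\dots,E_{n-1})$ is a triangular change of variables, of determinant $\prod_kP_m(\theta^k\xi)$. In the new variables, the determinant of our forms is, up to sign, that of $(u_j)_{j\in J}\mapsto(u_{n+j})_{j\in J}$ on the space where all $E_k=0$. This is the $(J,J)$ minor of $A(\theta^{n-1}\xi)\cdots A(\xi)$, and the claim follows.

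Apply this and \eqref{det} to $(\theta^{-n}\xi,2n)$ in place of $(\xi,n)$. By \eqref{lim}, we get $|\Delta_*(\xi)|\,|(\Pi_*)_{JJ}|\ge|(\Pi_*)_{JJ}|$. It remains to see that $(\Pi_*)_{JJ}\ne0$, which is trivial if $c=0$.

We have $\Pi_*=\Lambda^c\pi$, where $\pi$ is the spectral projector of $A(0)$ for the outer roots. Let $u$ be supported in $J$, with $\pi u$ vanishing on $J$. The coordinates of $\pi u$ obey a recurrence of order $c$ with non-zero characteristic roots, and $c$ consecutive ones vanish. So $\pi u=0$. The coordinates of $u$ then obey a recurrence of order $a$, and the first $a$ of them vanish. So $u=0$, and the $(J,J)$ block of $\pi$ is invertible. \fin

\step3 We prove that a witness $y$ forces \eqref{van}. Let $s=0$, so that ${\cal D}(\theta)=\Z$ and $\Delta=\ell F$. If $\theta\nmid k$, then $\ell F(k)=y(k/\theta^n)F(k/\theta^n)=0$. Also $\ell F(\theta k)=\ell B(0)F(k)=\ell F(k)$ for every integer $k$. This gives \eqref{van}.

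Let $s\ge1$. The numbers $\theta^{[\beta]}$ are pairwise distinct. This is due to Mignotte \cite{mig}, and we recall why. Otherwise, with $\theta_0=\theta$, we would have $\prod_{i=0}^s\theta_i^{k_i}=1$ for integers $k_i$, not all equal, with maximum $k>0$. After a Galois automorphism, $k_0=k$. Then $1=|\mathrm{Norm}(\theta)|^k\prod_{i\ge1}|\theta_i|^{k_i-k}>1$, which is absurd.

Fix $0\ne\xi\in{\cal D}(\theta)$ and let $\omega$ be the weight of the index $\alpha$ in Definition \ref{wit}. We have $\tilde y(-\Theta^n\xi')F(\theta^n\xi)=0$. Divide by $\omega^n$ and use \eqref{taylor} and \eqref{lim}. Terms of weight $>\omega$ are absent, and those of weight $<\omega$ contribute $o(1)$. Hence
$$\Delta(\xi)\sum_{|\theta^{[\beta]}|=\omega}\frac{(-2i\pi)^{|\beta|}\xi^{[\beta]}}{\beta!}\,(y^{[\beta]}v)\Big(\frac{\theta^{[\beta]}}\omega\Big)^n\longrightarrow0.$$
The finite sum involves distinct numbers of modulus one, and its coefficient of index $\alpha$ is non-zero. Its mean square in $n$ is therefore positive, and $\Delta(\xi)=0$.

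\step4 Assume \eqref{van} and $s\ge1$. We construct a witness with controlled order and frequencies.

Let $E$ be the real space of those $\eta\in\C^s$ with $\eta_j=\bar\eta_i$ whenever $\theta_j=\bar\theta_i$. It contains every $\gamma'$, and the form $x\cdot\eta$ is real and non-degenerate on it. Imaginary parts in $\C^s$ will refer to $\C^s=E\oplus iE$. Say that an entire function on $\C$ or $\C^s$ has {\it type $\rho$} if it is bounded by $C(1+|z|)^Ce^{2\pi\rho|\mathrm{Im}\,z|}$ for some $C$. By the Paley--Wiener--Schwartz theorem, it is then the Fourier transform of a distribution carried by the closed ball of radius $\rho$ in $\R$ or $E$.

Put $\Gamma_T=\{\gamma\in\Z[\theta]~|~|\gamma|\le T,\ |\gamma'|\le T\}$ and $\tau=\max_{i\ge1}|\theta_i|$. Multiplication by $y$ or $\tilde y$, with frequencies in $\Gamma_T$, raises the type by at most $T$. Take $T_0$ with $\Sigma\subset\Gamma_{T_0}$. Iterating the functional equations $O(\log(2+|z|))$ times brings the argument into the unit ball. This shows that $F$ has type $T_0/(\theta-1)$, also when $s=0$, and that $G$ has type $T_0/(1-\tau)$.

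The key point is that orthogonality on the lattice produces relations.

\begin{lemme}\label{count}
Let $k\le M$. Let $F_1,\dots,F_k$ on $\C$ and $G_1,\dots,G_k$ on $\C^s$ have type $\rho$, with $G_1\ne0$, and suppose that $\sum_rF_r(\xi)G_r(-\xi')=0$ on ${\cal D}(\theta)\setminus\{0\}$. Let $T$ satisfy
$$(M+1)|\Gamma_T|>M|\Gamma_{T+2\rho+1}|.$$
Then $\sum_ry_rF_r=0$ for some $y_r\in R$, not all zero, with frequencies in $\Gamma_T$.
\end{lemme}

Such a $T$ exists and can be found by search, since $|\Gamma_T|$ is asymptotic to a constant times $T^{s+1}$.

\medskip\noindent{\it Proof of the lemma.} Let $f_r$ and $g_r$ be the distributions with transforms $\xi F_r(\xi)$ and $G_r(-\eta)$. The transform of $\sum_rf_r\otimes g_r$ vanishes on the whole lattice $\{(\xi,\xi')~|~\xi\in{\cal D}(\theta)\}$, which is dual to $\{(\gamma,\gamma')~|~\gamma\in\Z[\theta]\}$ in $\R\times E$. By Poisson's formula, for all test functions $\psi$ on $\R$ and $\psi'$ on $E$,
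$$\sum_{\gamma\in\Z[\theta]}\sum_r\langle f_r(\cdot-\gamma),\psi\rangle\,\langle g_r(\cdot-\gamma'),\psi'\rangle=0.$$
Restrict to $\psi,\psi'$ supported in the open balls of radius $T+\rho+1$. Only the $\gamma\in\Gamma_{T+2\rho+1}$ then contribute. The vectors $(\langle f_r(\cdot-\gamma),\psi\rangle)_{r,\gamma}$ and $(\langle g_r(\cdot-\gamma'),\psi'\rangle)_{r,\gamma}$ thus form two subspaces $V,V'$ of $\C^{k|\Gamma_{T+2\rho+1}|}$, orthogonal for the standard bilinear form.

The translates with $\gamma\in\Gamma_T$ are carried by the closed balls of radius $T+\rho$. So any non-zero combination of them is detected by our test functions. If the conclusion fails, the $f_r(\cdot-\gamma)$, $\gamma\in\Gamma_T$, are linearly independent, whence $\dim V\ge k|\Gamma_T|$. The $g_1(\cdot-\gamma')$ are independent in any case, as one sees on their transforms, whence $\dim V'\ge|\Gamma_T|$. We obtain $(k+1)|\Gamma_T|\le k|\Gamma_{T+2\rho+1}|$, contrary to the choice of $T$. \fin

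\medskip
We now eliminate the coordinates of $G$ one at a time. Suppose that $H$ is a non-zero row of controlled type with $H(-\xi')F(\xi)=0$ on ${\cal D}(\theta)\setminus\{0\}$. Apply the lemma to the non-zero coordinates of $H$. It gives a relation $y$ with controlled frequencies, supported on these coordinates, with some $y_r\ne0$. The row $\tilde y_rH-H_r\tilde y$ has controlled type and fewer non-zero coordinates. It satisfies the same orthogonality, because $\tilde y(-\xi')F(\xi)=y(\xi)F(\xi)=0$. Starting from $H=G$, we reach $0$ in at most $M$ steps. Therefore
\begin{equation}\label{span}
\tilde QG=\sum_jh_j\,\tilde y^{(j)},
\end{equation}
where the $h_j$ are entire, and where $0\ne Q\in R$ and the relations $y^{(j)}$ have controlled frequencies.

Let $t$ be a controlled bound for the number of frequencies of $Q$. Their first conjugates are distinct. By Vandermonde's determinant, $Q^{[\beta]}\ne0$ for some $\beta=(n,0,\dots,0)$ with $n<t$. Choose $\alpha$ of maximal weight with $Q^{[\alpha]}\ne0$, and a controlled $L_0$ with $\tau^{L_0}<|\theta_1|^{t-1}$. Every $\beta$ of weight at least that of $\alpha$ then has $|\beta|<L_0$.

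The $s$ functions $e((\theta^k)'\cdot\eta)-1$, $0\le k<s$, are local coordinates at $0\in\C^s$, again by Vandermonde's determinant. Truncating the expansion of $h_j$ in these coordinates, we find $q_j\in R$ with controlled frequencies and $h_j=\tilde q_j+O(|\eta|^{L_0})$. By \eqref{span}, the relation $y=\sum_jq_jy^{(j)}$ satisfies $\tilde y=\tilde QG+O(|\eta|^{L_0})$. Lowering an entry of a multi-index strictly increases its weight. Comparing Taylor coefficients thus gives $y^{[\beta]}=0$ for $\beta$ of larger weight than $\alpha$, and $y^{[\alpha]}=Q^{[\alpha]}\ell$. Since $\ell v=1$, this $y$ is a witness.

\step5 Assume \eqref{van} and $s=0$. Here we use the periodization that is customary in the study of integer translates of refinable functions. Write $F=\hat f$, with $f$ carried by $[-\rho,\rho]$ and $\rho$ a controlled integer. For a test function $\psi$, put
$$Z_\psi(\xi)=\sum_{k\in\Z}\langle f,\psi(\cdot-k)\rangle e(k\xi).$$
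Given a real $\xi$ and a constant row $u$, the periodization of $e(\xi\,\cdot)uf$ has Fourier coefficients $uF(\xi+j)$, $j\in\Z$. Hence
\begin{equation}\label{zak}
uF(\xi+j)=0\mbox{ for all }j\in\Z\iff uZ_\psi(\xi)=0\mbox{ for all }\psi.
\end{equation}
By a partition of unity, it suffices to take $\psi$ supported in $(-1,1)$. The frequencies of $Z_\psi$ then lie in $[-\rho-1,\rho+1]$.

Among these columns, choose a maximal $R$-independent family $Z_1,\dots,Z_k$, and a non-zero $k\times k$ minor $Q$ of it. Cramer's rule gives $M-k$ rows $y^{(j)}$ annihilating all $Z_\psi$, whose entries are zero or minors up to sign, and which contain $Q$ times the identity as a submatrix. By \eqref{zak} they are relations. Where $Q(\xi)\ne0$, their values span the annihilator of $Z_1(\xi),\dots,Z_k(\xi)$.

The function $Q$ has at most $2M(\rho+1)$ zeros modulo $1$, and the sets $\Xi_n=\{j/\theta^n~|~j\in\Z,\ \theta\nmid j\}$ are disjoint and $1$-periodic. So $Q$ has no zero on $\Xi_n$ for some $1\le n\le2M(\rho+1)+1$. For $\xi\in\Xi_n$, the row $u(\xi)=\ell B(\theta^{n-1}\xi)\cdots B(\xi)$ satisfies $u(\xi)F(\xi+j)=\Delta(\theta^n(\xi+j))=0$. By \eqref{zak}, $u=\sum_jq_jy^{(j)}$ on $\Xi_n$, for some $1$-periodic functions $q_j$. Interpolate them by elements of $R$ with frequencies in $[0,\theta^n)$. Then $\sum_jq_jy^{(j)}$ is a witness, with controlled order and frequencies.

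\step6 We have now obtained $\Gamma$, and the equivalences hold for any $L$ above a controlled bound. We prove the last assertion by a multiplicity estimate, in the spirit of Shidlovskii's lemma.

Let $y\ne0$ have frequencies in $\Gamma$. Define rows $y_0=y$ and $y_{n+1}(\xi)=y_n(\theta\xi)B(\xi)$, so that $(y_nF)(\xi)=(yF)(\theta^n\xi)$. Let $k\le M$ be maximal such that $y_0,\dots,y_{k-1}$ are independent over the meromorphic functions, and let $Y_0$ be the matrix with these rows. Their span is stable under $u\mapsto u(\theta\,\cdot)B$. Choose a $k\times k$ submatrix $S$ of $Y_0$ whose determinant has the least order of vanishing $d$ at $0$. This determinant has at most $|\Gamma|^M|\Sigma|^{M^2}$ frequencies. Hence $d<|\Gamma|^M|\Sigma|^{M^2}$, and we take $L$ at least this large.

By the choice of $S$, the matrix $Y=S^{-1}Y_0$ is holomorphic near $0$, and it contains the identity as a submatrix. So $Y(\theta\xi)B(\xi)=C(\xi)Y(\xi)$ with $C$ holomorphic near $0$. Since $Y(0)$ has rank $k$, the eigenvalues of $C(0)$ are eigenvalues of $B(0)$.

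Suppose that $yF$ vanishes at $0$ to order $>L$. So does $Y_0F$, and $h=YF$ satisfies $h(0)=0$ and $h(\theta\xi)=C(\xi)h(\xi)$. If $h\ne0$, its first non-zero Taylor coefficient, of order $n\ge1$, is an eigenvector of $C(0)$ for the eigenvalue $\theta^n>1$. This is impossible. Hence $h=0$ and $yF=0$, which completes the proof. \fin

\section{Proof of Theorem \ref{struct}}

\step1 For $i)$ we adapt the argument given in \cite{bre} for strict contractions, using independence in place of compactness of the support. The event $\Omega=\{S_{-u}<0\mbox{ for all }u\ge1\}$ has positive probability, since it contains all the events in the formula for ${\cal M}$.

Let $\iota=(\theta^i)_{0\le i\le s}$, and let $V$ be the space of real vectors in the span of the $(\theta_t^i)_{0\le i\le s}$, $1\le t\le s$. Then $\R^{s+1}=\R\iota\oplus V$. On $\Omega$, each term of $Z^{(0)}$ with $l<0$ is an algebraic integer, so is congruent modulo $1$ to minus the sum of its other conjugates. Thus $Z^{(0)}=X\iota+W\bmod\Z^{s+1}$ on $\Omega$, where $W\in V$ and the pair $(W,1_\Omega)$ is independent of $X$.

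Choose a compact $V_0\subset V$ with $\P(\Omega,W\in V_0)>0$. If $p\in{\cal E}$, then ${\cal M}$ is Haar measure, and for any segment $I$,
$$\nu(I)\,\P(\Omega,W\in V_0)\le\E(n_{\varepsilon_0})\,\mathrm{Leb}(I\iota+V_0)\le C|I|.$$
So $\nu$ has a bounded density $f$. The inequality $f\ge p_jr_j^{-1}f\circ\varphi_j^{-1}$ gives $p_j\le r_j$.

\step2 We turn to $ii)$. Expand $B=\sum B_nx^n$ and $F=\sum F_nx^n$ in the variable $x=2i\pi\xi$. Then
$$F_0=v,\qquad(\theta^nI-B_0)F_n=\sum_{k=1}^nB_kF_{n-k}\quad(n\ge1),$$
and $\theta^nI-B_0$ is invertible. Thus $F_n$ is a rational function of $(p,\zeta,v)$ with algebraic coefficients. The number $\zeta$ is characterized as the eigenvalue of largest modulus of $P_m(0)\Lambda^{c+1}A(0)$. By Theorem \ref{crit}, the statement $p\in{\cal E}$ is therefore an explicit first-order formula over the reals, with algebraic constants. By the Tarski--Seidenberg theorem \cite{bpr}, ${\cal E}$ is semi-algebraic and a quantifier-free description can be computed.

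Near a point of ${\cal C}$, the simple eigenvalue $\zeta$ extends holomorphically to complex $p$ with $\sum p_j=1$, and $B$ remains normalized. By \eqref{lim}, $\Delta(\xi)$ is the trace of a locally uniform limit of products, hence is holomorphic in $p$. By \eqref{van}, ${\cal E}$ is the common zero set of a family of real-analytic functions on the convex set ${\cal C}$. It is closed in ${\cal C}$, and would equal ${\cal C}$ if it had an interior point. But $i)$ excludes the vectors with $p_j$ close to $1$, for any $j$ with $r_j<1$. So $\dim{\cal E}\le N-1$.

For strict contractions, $B=A$ is polynomial in $p$ and $v={\bf1}$. Consider the complex $p$ with $\sum p_j=1$ for which $\theta^nI-B_0$ is invertible for $1\le n\le L$, and for which some $(\ell,y)$ satisfies the finitely many conditions of Theorem \ref{crit} $iii)$. They form a constructible set $Z$. Let ${\cal U}$ be a complex open neighbourhood of ${\cal C}$ on which $B$ is normalized. By {\it Steps 3--6} of Section 3, $Z\cap{\cal U}$ is defined by \eqref{van}, so it is closed in ${\cal U}$. The Euclidean closure $\bar Z$ of a constructible set is algebraic, and we get ${\cal E}={\cal C}\cap\bar Z$.

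\step3 For $iii)$, suppose $r_j=\theta^{-n_j}$ with $\theta$ Pisot and the $n_j$ coprime. Then $|n_j|\le|\log r_j|/\log\varrho$. This leaves finitely many candidates for $(n_j)$, hence for $\theta$, and each can be tested. If one succeeds, conjugate the system so that a contraction fixes $0$ and another map sends $0$ to $1$. The system is conjugate to a Pisot form exactly when all translations now lie in $\Q(\theta)$. If there is no Pisot form, $\nu$ is Rajchman by Theorem \ref{bre}. Otherwise we clear denominators and apply $ii)$. \fin

\section{Proof of Theorem \ref{two}}

If $r_0,r_1$ are not powers of one Pisot number, $\nu$ is Rajchman by Theorem \ref{bre}. If $p=(r_0,r_1)$, it is uniform on a segment. Powers of a Pisot number with positive exponent are Pisot. After a conjugation, we may therefore consider
$$\varphi_0(x)=\theta^{-n_0}x,\qquad\varphi_1(x)=\theta^{-n_1}x+1,\qquad n_0\ge\max(n_1,1),\quad\gcd(n_0,n_1)=1.$$
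We suppose that $\nu$ is Rajchman and must prove that $p=(r_0,r_1)$. The idea is that a witness forces equation \eqref{rec} to factor, and that a three-term equation rarely does.

\step1 We dispose of the easy cases. If $n_1=0$, then $n_0=1$, $B=1$ and $\Delta=1$, contradicting \eqref{van}; for equal weights, see also \cite{nsb}. If $s=0$ and $n_1\ge1$, then $p_j\le r_j\le1/2$ by Theorem \ref{struct}, so $p=(r_0,r_1)$. If $s=0$ and $n_1<0$, contraction on average gives $p_0>1/(n_0+1)\ge2^{-n_0}\ge r_0$, which is excluded. If $s\ge1$ and $n_0=n_1$, then $M=1$ and there is no witness.

From now on, $s\ge1$ and $n_0>n_1\ne0$. Exactly three of the $P_i$ are non-zero, namely $P_0,P_h,P_m$ with $0<h<m$ and $\gcd(h,m)=1$. Each is a {\it monomial}, that is, a non-zero multiple of some $e(\gamma\xi)$. With $\pi_i=|P_i(0)|$, we have
\begin{equation}\label{cases}
(h,m;\pi_0,\pi_h,\pi_m)=\begin{cases}(n_0-n_1,\,n_0;\ p_0,p_1,1)&\mbox{if }n_1>0,\\ (n_0,\,n_0-n_1;\ p_0,1,p_1)&\mbox{if }n_1<0.\end{cases}
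\end{equation}

\step2 Let $R_\infty$ be the ring of exponential polynomials with frequencies in $\Z[\theta,1/\theta]$, and $K$ its field of fractions. The map $(\sigma y)(\xi)=y(\theta\xi)$ is an automorphism of both, and its fixed field is $\C$. The units of $R_\infty$ are the monomials. This ring is the increasing union of the Laurent polynomial rings $\sigma^{-n}R$, each free over the previous one, so greatest common divisors exist in it.

A subspace of $K^M$ of dimension $k$ thus has a Pl\"ucker vector $w\in\Lambda^kR_\infty^M$ with coprime coordinates, unique up to a monomial. Since $P_0$ and $P_m$ are monomials, $A$ and $B$ are invertible over $R_\infty$. Both $\sigma$ and such matrices preserve coprimality. So if the subspace is {\it $B$-stable}, meaning stable under $y\mapsto\sigma(y)B$, then
\begin{equation}\label{plu}
\sigma(w)\,\Lambda^kB=\kappa\,e(\gamma\xi)\,w\quad\mbox{for some }\kappa\in\C^*\mbox{ and some }\gamma.
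\end{equation}
The same holds for $A$-stable subspaces of $K^m$.

The space $Y=\{y\in K^M~|~yF=0\}$ is $B$-stable and proper, and it contains a witness $y$. We claim that its Pl\"ucker vector satisfies
\begin{equation}\label{sing}
w(0)=0.
\end{equation}
Suppose that a coordinate $w_J$ does not vanish at $0$. Take the basis $(y^{(i)})_{i\in J}$ of $Y$ whose $J$-coordinates form the identity matrix. Then $w_Jy^{(i)}\in R_\infty^M$, and $z_i=w_Jy^{(i)}v$ vanishes at $0$, because $F(0)=v$. Moreover
$$w_J\,(yv)=\sum_{i\in J}z_i\,y_i.$$
Apply the morphism $y\mapsto\tilde y$, which extends to $R_\infty$, and take the coefficient of $\eta^\alpha$, with $\alpha$ as in Definition \ref{wit}. All $y^{[\beta]}$ with $\beta\le\alpha$ entrywise and $\beta\ne\alpha$ vanish. So the right-hand side gives $0$, while the left-hand side gives a non-zero multiple of $w_J(0)\,y^{[\alpha]}v$. This contradiction proves \eqref{sing}.

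\step3 We deduce that there is an $A$-stable subspace $W$ with $0\ne W\ne K^m$. If $n_1>0$, then $B=A$ and we take $W=Y$.

If $n_1<0$, we use two classical facts. A difference module over $K$ is a finite-dimensional space with a bijective $\sigma$-linear map. As the fixed field is $\C$, the tensor category generated by such a module is equivalent to the category of representations of a complex linear algebraic group \cite[Section 1.4]{vdps}. By a theorem of Chevalley, tensor products of finite-dimensional semisimple representations of a group are semisimple in characteristic zero (see \cite{serre}).

If $W$ did not exist, the module defined by $A$ would be simple, and its exterior powers semisimple. Since $B$ is a scalar multiple of $\Lambda^{c+1}A$, the space $Y$ would have a $B$-stable complement, with Pl\"ucker vector $w'$. By \eqref{plu}, the non-zero element $\delta=w\wedge w'$ of $R_\infty$ would be such that $\sigma(\delta)/\delta$ is a monomial. But $\sigma$ multiplies the diameter of the set of frequencies by $\theta$. So $\delta$ would be a monomial and $\delta(0)\ne0$, against \eqref{sing}.

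\step4 We exploit $W$ by means of Newton polygons, a standard tool for Mahler equations (see \cite{cddm}), used here at both ends of the set of frequencies.

Let $K[\sigma]$ be the skew polynomial ring, and $H=P_0+P_h\sigma^h+P_m\sigma^m$. Identify a row $y$ with $\sum_iy_i\sigma^i$. Then $K^m=K[\sigma]/K[\sigma]H$, and left multiplication by $\sigma$ is $y\mapsto\sigma(y)A$. Left ideals are principal, so $W=K[\sigma]H_2/K[\sigma]H$ for a factorization
$$H=H_1H_2,\qquad H_2=\sigma^k+\dots+q_0,\qquad0<k<m,\quad q_0\ne0.$$
Now let $w$ be the Pl\"ucker vector of $W$, which has dimension $m-k$, and let $\kappa,\gamma$ be as in \eqref{plu}. The coordinate $w_*$ of $w$ on $\{k,\dots,m-1\}$ is non-zero, because $W$ is complementary to the span of $1,\dots,\sigma^{k-1}$. Apply $y\mapsto\sigma(y)A$ to both sides of $1\wedge\dots\wedge\sigma^{k-1}\wedge w=w_*\,(1\wedge\dots\wedge\sigma^{m-1})$. This gives
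\begin{equation}\label{q0}
q_0=\pm\frac{\det A}{\kappa\,e(\gamma\xi)}\,\frac{\sigma(w_*)}{w_*}.
\end{equation}

Fix a sign $\epsilon$. For $0\ne y\in R_\infty$, let $\mathrm{val}(y)$ be the minimum of $\epsilon\gamma$ over the frequencies of $y$, and $\mathrm{lc}(y)$ the corresponding coefficient. They extend to a valuation and a multiplicative map on $K^*$, with $\mathrm{val}\circ\sigma=\theta\,\mathrm{val}$ and $\mathrm{lc}\circ\sigma=\mathrm{lc}$. By \eqref{q0},
\begin{equation}\label{same}
|\mathrm{lc}(q_0)|=\frac{\pi_0}{\pi_m|\kappa|}\quad\mbox{for both signs }\epsilon.
\end{equation}

For an operator $O=\sum o_i\sigma^i$ and $x\in\R$, put $\mathrm{val}_x(O)=\min_i(\mathrm{val}(o_i)+\theta^ix)$. Let $\chi_x(O)=\sum\mathrm{lc}(o_i)z^i\in\C[z]$, the sum running over the indices that realize the minimum. The identity
$$\mathrm{val}(o\,\sigma^i(q))+\theta^{i+j}x=\mathrm{val}(o)+\theta^i(\mathrm{val}(q)+\theta^jx)$$
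shows that $\chi_x(H)=\chi_{x'}(H_1)\chi_x(H_2)$, where $x'=\mathrm{val}_x(H_2)$. As $x$ decreases from $+\infty$ to $-\infty$, the minimizing index for $H_2$ climbs from $0$ to $k$. Hence the polynomials $\chi_x(H_2)$ have altogether $k$ non-zero roots, counted with multiplicity. By telescoping, the product of their moduli is $|\mathrm{lc}(q_0)|$. Each of them is a root of some $\chi_x(H)$.

For $\epsilon=1$, the three lines defining $\mathrm{val}_x(H)$ are the graphs of $\theta^ax$, $\theta^a\varphi_0(x)$ and $\theta^a\varphi_1(x)$. They are not concurrent, since there is no common fixed point. For $\epsilon=-1$ we get their images under the symmetry through the origin. So the line of middle slope appears in the lower envelope for exactly one sign. Put
$$x_1=\frac1h\log\frac{\pi_0}{\pi_h},\qquad x_2=\frac1{m-h}\log\frac{\pi_h}{\pi_m}.$$
For that sign, the non-zero roots of the $\chi_x(H)$ have modulus $e^{x_1}$ or $e^{x_2}$. For the other sign, they all have modulus $(\pi_0/\pi_m)^{1/m}$. By \eqref{same} there is an integer $k_1$ with
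\begin{equation}\label{bal}
k_1x_1+(k-k_1)x_2=\log\frac{\pi_0}{\pi_m|\kappa|}=\frac km\big(hx_1+(m-h)x_2\big).
\end{equation}
Thus $(k_1-kh/m)(x_1-x_2)=0$. As $\gcd(h,m)=1$ and $0<k<m$, the number $kh/m$ is not an integer. Hence $x_1=x_2$.

If $n_1<0$, then \eqref{cases} gives $x_1<0<x_2$, a contradiction. So $n_1>0$ and $W=Y$. With $u=e^{x_1}$, formulas \eqref{cases} and \eqref{bal} become
$$p_0=u^{n_0},\qquad p_1=u^{n_1},\qquad|\kappa|=u^{m-k}.$$

\step5 It remains to show that $u=1/\theta$. The eigenvalues of $A(0)$ are $u$ times the roots of $T(z)=z^m-z^{m-n_1}-1$, and $T(1/u)=0$. By \eqref{sing}, $w$ vanishes at $0$ to some order $d\ge1$. The lowest-order term of \eqref{plu} shows that $\kappa\theta^{-d}$ is an eigenvalue of $\Lambda^{m-k}A(0)$. So $\theta^{-d}$ is the modulus of a product of roots of $T$, and $\theta^{2d}$ lies in the splitting field $\mathbb L$ of $T$. Since $\theta^{2d}\ne\theta_i^{2d}$ for $i\ge1$, we have $\Q(\theta^{2d})=\Q(\theta)$. Therefore $\theta\in\mathbb L$.

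Theorem \ref{struct} gives $\theta\le1/u$. Suppose that $\theta<1/u$. Then $\varrho^{-n_0}+\varrho^{-n_1}>1$, so \eqref{plas} forces $n_1=1$ and $m\in\{2,3,4\}$.

If $m=2$, then $\theta$ is a Pisot number of $\Q(\sqrt5)$ smaller than the golden mean. Its norm has modulus $<2$, so it is a unit. This is impossible, as the golden mean is the fundamental unit.

For the other cases, recall that the four smallest Pisot numbers have minimal polynomials
$$z^3-z-1,\qquad z^4-z^3-1,\qquad z^5-z^4-z^3+z^2-1,\qquad z^3-z^2-1,$$
in increasing order (Siegel, Dufresnoy--Pisot; see \cite[Chapter 7]{bertin}). If $m=4$, then $1/u$ is the second, so $\theta=\varrho$. If $m=3$, then $1/u$ is the fourth and the degree of $\theta$ divides $6$, so again $\theta=\varrho$. But $23$ ramifies in $\Q(\varrho)$ and not in $\mathbb L$, since $T$ has discriminant $-283$ or $-31$. Hence $u=1/\theta$ and $p=(r_0,r_1)$. \fin

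\section{Complements}

For equal ratios, Theorem \ref{crit} shows that ${\cal E}$ is a finite union of convex sets: here $M=1$, and the vanishing of $B$ at a given point is linear in $p$. The next example shows that this fails for unequal ratios, so that non-linear equations are needed in Theorem \ref{struct}. It also gives non-uniform densities, in response to a request for examples made in \cite{bre}.

Let $\theta$ be the golden mean, $g_0(t)=\theta^{-2}t$ and $g_1(t)=\theta^{-1}t+\theta^{-2}$. For a word $w$, let $g_w=g_{w_1}\circ\dots\circ g_{w_n}$ have ratio $r_w$, and put $T_wf=f\circ g_w^{-1}$. Consider the seven maps $g_w$ below, with $p_w=q_wr_w$:
$$\begin{array}{c|ccccccc}w&0&1&00&01&10&000&010\\\hline q_w&1-x-y&1&x+y-z&x&y&z&z\end{array}$$
The parameters range over ${\cal O}=\{x>0,\ y>0,\ 0<z<x+y<1\}$. One checks that $\sum_wp_w=1$, so ${\cal O}$ is an affine slice of ${\cal C}$.

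\begin{prop}
If $z=xy$, then $\nu$ has a density proportional to $\sum_{n\ge0}(-y)^n1_{[0,\theta^{-2n}]}$. If $x^2+z>1$, then $\nu$ is not Rajchman. The set ${\cal E}$ is not a finite union of convex sets.
\end{prop}

\noindent{\it Proof of the proposition.} The operator $D=I-T_0-T_1$ annihilates $1_{[0,1]}$ almost everywhere, and
$$I-\sum_wq_wT_w=D+xT_0D+yDT_0+zT_0DT_0.$$
For $z=xy$ this equals $(I+xT_0)D(I+yT_0)$. It annihilates the non-negative integrable function $\sum_n(-y)^nT_0^n1_{[0,1]}$, which proves the first claim.

If $\nu$ is Rajchman, its density $f$ is bounded. The word $0101$ splits both as $01\cdot01$ and as $010\cdot1$, so $f\ge(x^2+z)T_{0101}f$. Hence $x^2+z\le1$.

By Theorem \ref{struct}, ${\cal E}\cap{\cal O}$ is thus a proper algebraic subset of ${\cal O}$, and each of its convex subsets lies in a plane. Finitely many planes cannot cover the part of the surface $z=xy$ contained in ${\cal O}$. \fin

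\end{document}
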